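# Simulating effective subshifts by shifts of finite type with strictly ergodic fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Romashchenko proved that every minimal (or quasiperiodic) effective $\mathbb Z^d$-subshift is simulated by a minimal (or quasiperiodic) $\mathbb Z^{d+1}$-shift of finite type. We prove that *every* effective subshift has a simulation in which every fibre is minimal and uniquely ergodic under the vertical shift alone. The simulating shift then has the same lattice of subsystems and the same simplex of invariant measures as the simulated one. So one construction preserves minimality, quasiperiodicity, transitivity and unique ergodicity, with polynomial control of recurrence. A variant also preserves total minimality and weak mixing. We also treat non-expansive effective systems.

## 1. Introduction

Let $d\ge1$ and $D=d+1$, and write $(\sigma^uy)(z)=y(z+u)$. A subshift is *effective* if it is defined by a computably enumerable set of forbidden patterns. It is an *SFT* if this set can be taken finite.

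A $\mathbb Z^D$-subshift $Y$ *simulates* $X\subseteq A^{\mathbb Z^d}$ if some letter-to-letter map makes every $y\in Y$ constant along each column $\{u\}\times\mathbb Z$, and the resulting $d$-dimensional configurations $\pi(y)$ form exactly $X$. The *vertical shift* $V=\sigma^{e_D}$ then preserves each *fibre* $Y_x=\pi^{-1}(x)$.

A system is *transitive* if it has a dense orbit, *quasiperiodic* if every orbit closure is minimal, and *strictly ergodic* if it is minimal and uniquely ergodic. It is *totally minimal* if every subgroup of finite index acts minimally.

### Previous results

* Hochman [7] realized every effective $\mathbb Z^d$-system as a factor of a subaction of a $\mathbb Z^{d+2}$-SFT. Up to null sets, his extension is a product with an isometric system.
* Aubrun and Sablik [1], and Durand, Romashchenko and Shen [5], showed that every effective $\mathbb Z^d$-subshift is simulated by a $\mathbb Z^{d+1}$-SFT. This was used in [3] to realize finite-dimensional images of sets of invariant measures. The method of [5] was recently turned into a general soficity criterion [2].
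* Durand and Romashchenko [4] showed that the SFT can be chosen quasiperiodic if $X$ is quasiperiodic, and minimal if $X$ is minimal. Their minimal case needs an additional construction, which uses the decidability of the language of $X$ and has no complexity bound.
* Gangloff and Sablik [6] simulated minimal effective $\mathbb Z$-systems on a Cantor set by minimal $\mathbb Z^3$-SFTs.

To my knowledge, [4] and [6] are the strongest known results on preserving dynamical properties under simulation. Their SFTs contain periodic grids, so they are never totally minimal or weakly mixing.

### New results

Fix any distinct odd primes $p_1,\dots,p_D$, and let $G=\prod_i\mathbb Z_{p_i}\supset\mathbb Z^D$, where $\mathbb Z_p$ denotes the $p$-adic integers. Put $\mathbf 1=(1,\dots,1)$. Let $\rho$ be the automorphism of $\mathbb Z^D$ given by
$$\rho(e_D)=\mathbf 1,\qquad \rho(e_i)=\mathbf 1+e_i\quad(i\le d).$$
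By the Chinese remainder theorem (CRT), translation by each $\rho(e_i)$ is minimal on $G$.

**Theorem 1.** Every nonempty effective $\mathbb Z^d$-subshift $X$ is simulated by a $\mathbb Z^{d+1}$-SFT $Y$ with the following properties.

* **(a)** For every $x\in X$, the system $(Y_x,V)$ is strictly ergodic.
* **(b)** There is a continuous map $\omega:Y\to G$ with $\omega(\sigma^uy)=\omega(y)+\rho(u)$. The map $(\pi,\omega):Y\to X\times G$ is onto. It is one-to-one over $X\times G_0$, where $G_0$ is a $\mathbb Z^D$-invariant $G_\delta$ set of full Haar measure.
* **(c)** There are constants $C$ and $\kappa$, with $\kappa$ depending only on $d$, such that for each $m\ge1$ some positive integer $P\le Cm^\kappa$ has the following property. If $y,y'\in Y$ and $\pi(y),\pi(y')$ agree on $[-P,P]^d$, then $V^hy'$ agrees with $y$ on $[-m,m]^D$ for all $h$ in some residue class modulo $P$. In particular, $\pi$ is open.

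**Corollary 2.** For this $Y$:

1. The map $Z\mapsto\pi^{-1}(Z)$ is an isomorphism from the lattice of subshifts of $X$ onto that of $Y$.
2. The map $\pi_*$ is an affine homeomorphism between the simplices of invariant probability measures of $Y$ and $X$.
3. Each of the following properties holds for $Y$ if and only if it holds for $X$: minimality, quasiperiodicity, transitivity, unique ergodicity.
4. If $X$ has a polynomial quasiperiodicity function, so does $Y$.

Here $\varphi$ is a *quasiperiodicity function* if, in each configuration, every pattern of side $n$ that occurs does so in every cube of side $\varphi(n)$.

The two simulation theorems of [4] are the first two cases of item 3. Items 1 and 2 show that the lattice of subshifts and the simplex of invariant measures of any effective $\mathbb Z$-subshift are realized exactly by a single $\mathbb Z^2$-SFT.

Infinite fibres cannot be avoided. Suppose $d=1$ and some SFT simulating $X$ has a finite fibre. Then its points fixed by some $V^k$ form a nonempty one-dimensional SFT, so $X$ has a periodic point. The odometer $G$, however, can be removed.

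**Theorem 3.** Every nonempty effective $\mathbb Z^d$-subshift $X$ is simulated by a $\mathbb Z^{d+1}$-SFT $Y'$ in which every fibre is strictly ergodic under $V$ and weakly mixing for its invariant measure. Items 1–3 of Corollary 2 hold for $Y'$. Moreover, $Y'$ is totally minimal if and only if $X$ is, and an invariant measure on $Y'$ is weakly mixing if and only if its image on $X$ is.

An *effective $\mathbb Z^d$-system* is, up to conjugacy, an effectively closed shift-invariant subset of $(\{0,1\}^{\mathbb Z^d})^{\mathbb N}$. This includes all computable actions on effectively closed subsets of the Cantor set.

**Theorem 4.** For every nonempty effective $\mathbb Z^d$-system $X$ there are a $\mathbb Z^{d+2}$-SFT $Y$ and a continuous surjection $Y\to X$ that commutes with $\mathbb Z^d$, is invariant under the remaining $\mathbb Z^2$, and has fibres that are strictly ergodic under that $\mathbb Z^2$. Items 1–3 of Corollary 2 hold for this map, with closed invariant sets in place of subshifts.

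For minimal homeomorphisms, Theorem 4 recovers the result of [6].

### The idea

We use the fixed-point method of [5], which goes back to Gács, and a one-cell version of the "slots" of [4]. The new ingredient is the position of $x$ relative to the hierarchy. Macro-tiles have pairwise coprime side lengths, and $x$ is constant along the *diagonal* $\mathbf 1$. A diagonal shift fixes $x$ but can move the grid of macro-tiles of any level to any position. So no alignment between $x$ and the hierarchy can persist. Such alignments are the obstacle to minimality in [4]. At the end, the change of coordinates $\rho$ makes the diagonal vertical.

The proofs do not assume any earlier simulation theorem.

## 2. Two dynamical lemmas

All spaces in this section are compact and metrizable.

**Lemma 5.** Let $\mathbb Z^d\times\mathbb Z^e$ act on $Y$ and let $\mathbb Z^d$ act on $X$. Let $\pi:Y\to X$ be a continuous surjection that commutes with $\mathbb Z^d$ and is $\mathbb Z^e$-invariant. If every fibre is strictly ergodic under $\mathbb Z^e$, then items 1–3 of Corollary 2 hold.

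*Proof.* A closed $\mathbb Z^e$-invariant set contains every fibre that it meets. This gives item 1. It also shows that the orbit closure of $y$ is the preimage of the orbit closure of $\pi(y)$.

Let $\mu_x$ be the invariant measure on $Y_x$. By uniqueness, $x\mapsto\mu_x$ is continuous and equivariant. For continuous $\phi$, the averages of $\phi$ over large cubes of $\mathbb Z^e$ converge at every $y$ to $\int\phi\,d\mu_{\pi(y)}$. Hence every invariant measure $\nu$ satisfies
$$\nu=\int\mu_x\,d(\pi_*\nu)(x).\tag{1}$$
The same formula lifts any invariant measure of $X$. So $\pi_*$ is a continuous affine bijection of compact sets, which is item 2. Item 3 follows from items 1 and 2 and the description of orbit closures. ∎

**Lemma 6.** Let $\psi$ be a factor map from a system $(K,V)$ onto a minimal rotation of a compact abelian group $H$. Suppose $\psi$ is one-to-one over a Borel set $H_0$ of full Haar measure. Then $K$ is uniquely ergodic and $\psi$ is a measure isomorphism. If $\psi^{-1}(H_0)$ is dense, then $K$ is also minimal.

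*Proof.* Every invariant measure projects to Haar measure. It is therefore carried by $\psi^{-1}(H_0)$, where $\psi$ is a Borel isomorphism. Every nonempty closed invariant set maps onto $H$, so it contains $\psi^{-1}(H_0)$. ∎

## 3. The tile sets

A *tile* is a $2D$-tuple of colours, one for each face of a unit cube. In a *tiling*, adjacent tiles agree on their common face. Each of our tiles will also *accept* certain letters of $A$. A pattern of tiles accepts a pattern of letters if it does so cell by cell.

Fix a machine enumerating forbidden patterns for $X$. A pattern is *$n$-admissible* if it contains no translate of a pattern enumerated in the first $n$ steps. This can be tested in time polynomial in $n$ and the size of the pattern.

Products of vectors are taken coordinatewise, and $|L|=L_1\cdots L_D$. Define
$$q:\mathbb Z^D\to\mathbb Z^d,\qquad q(u)=(u_1-u_D,\dots,u_d-u_D).$$
This map is onto, its kernel is $\mathbb Z\mathbf 1$, and $q(\rho(u))=(u_1,\dots,u_d)$.

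We first define the tile sets for an arbitrary deterministic one-tape Turing machine $E$ whose input is written on $2D+2$ tracks. We choose $E$ in §3.5. Throughout, $n$ is large in terms of $D$, the primes, $A$ and $E$, and implied constants may depend on these data.

### 3.1 Parameters and sources

A *parameter* is a pair $\theta=(n,L)$, where each $L_i$ is a power of $p_i$ and $|L|\le2^n$. It is written with $n$ in unary and $L$ in binary. Put $M=2^n$, let $N_i$ be the least power of $p_i$ with $N_i\ge M^{6D}$, and set
$$Q=\prod_i[0,N_i),\qquad n^+=7D^2n,\qquad \theta^+=(n^+,LN),\qquad s=(n^+)^2.$$
Since $|LN|\le 2^{n+6D^2n}\prod_i p_i\le2^{n^+}$, the pair $\theta^+$ is again a parameter. The elements of $Q$ are called *cells* or *addresses*.

Let $B=[0,\lfloor\log_2n\rfloor)^d$, and list its elements lexicographically as $j_1,\dots,j_r$. Note that $r=o(n)$. Put $j_{b,D}=0$. For $1\le b\le r$, let $h_b$ be the least integer $\ge2bM^2$ such that $L_i$ divides $h_b+j_{b,i}$ for all $i\le D$. By the CRT, $h_b<2bM^2+M$. Define the *source*
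$$S_b=\big((h_b+j_{b,i})/L_i\big)_{i\le D}.$$
Each coordinate of $S_b$ lies in $[2M,M^3]$ and is strictly increasing in $b$. Moreover,
$$q(LS_b)=j_b.\tag{2}$$

### 3.2 Layout

The *zone* is $[1,M]^2\times\{1\}^{D-2}\subset Q$. Its first row consists of the *input cells* $I_b=(b,1,\dots,1)$. We draw the following paths, called *wires*. They may overlap each other and the zone.

* **Colour wires** $(i,\pm,b)$, for $1\le i\le D$ and $1\le b\le s$. If $i\ge2$, the wire runs from $I_b$ in direction $\pm e_i$ until it exits $Q$. If $i=1$, it first runs in direction $e_2$ from $I_b$ to $(b,b,1,\dots,1)$, and then in direction $\pm e_1$ until it exits $Q$.
* **Letter wires**, for $1\le b\le r$. Wire $b$ runs from $S_b$ to $I_b$, adjusting the coordinates $1,\dots,D$ in turn.

A cell is *active* if it lies in the zone or on a wire. The layout has three properties.

**(L1)** An active cell has at most one coordinate larger than $M^3$.

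**(L2)** The source $S_b$ lies outside the zone and on no wire except its own.

**(L3)** The only active cells on the boundary of $Q$ are the last cells of colour wires. The last cell of $(i,\pm,b)$ lies on no other wire. Its coordinates other than the $i$-th lie in $[1,s]$ and do not depend on the sign.

Properties (L1) and (L3) are immediate. For (L2), a cell of the zone or of a colour wire has at most one coordinate above $M$, so it is not a source. A cell of letter wire $b'\ne b$ agrees with $S_{b'}$ or $I_{b'}$ in some coordinate, whereas $S_b$ differs from both in every coordinate.

Each face is crossed by at most $r+2D$ wires.

### 3.3 Basic tiles

Identify opposite sides of $Q$. The colour of the face between $a$ and $a+e_i$ consists of $(a,i)$ and a *payload*. The payload contains:

* one bit for each colour wire crossing the face, where $(i,+,b)$ and $(i,-,b)$ share a single bit on their common exit face;
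* one letter of $A$ for each letter wire crossing the face;
* a symbol of the space-time diagram of $E$, if both adjacent cells lie in the zone.

A *basic tile with address $a$* is a choice of such colours for the faces of $a$ that obeys two rules.

**Wire rule.** A wire passing through $a$ has the same symbol on the two faces of $a$ that it crosses.

**Diagram rule.** The zone cell $(b,b',1,\dots,1)$ describes tape cell $b$ during step $b'$ in the standard way. Its two $e_2$-faces carry the content of the tape cell before and after the step, including the state if the head is present. Its $e_1$-faces record the state and direction of a head crossing them. These data must agree with the transition table, and halting states idle.

On the border of the zone the following conventions apply. No head crosses the left or right side. After step $M$, no non-accepting state is present. Before step 1, the head is at $I_1$ in its initial state. The initial tracks at $I_b$ hold the $b$-th symbol of $\theta^+$, the bits of the $2D$ colour wires starting at $I_b$, and the letter of the letter wire ending there. Missing entries are blank.

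An inactive address has exactly one basic tile. By (L2), a source has exactly one basic tile for each letter its wire can carry. **A source tile accepts only that letter. Every other tile accepts all letters.**

A colour takes $O(n)$ bits. We write it in a fixed format and pad it to $n^2$ bits. Thus the colours for the parameter $\theta^+$ have $s$ bits.

### 3.4 Slots

Call a basic tile *mobile* if its address is active and is not a source. By (L1), a mobile tile is specified by:

* the index and value of one coordinate, in $6Dn+O(1)$ bits;
* the other coordinates, in $3n+1$ bits each;
* the payloads, in $O(r)$ bits.

This is fewer than $10Dn$ bits. Use the least possible index, pad the string to $10Dn$ bits, and split it in half. This gives an injective code $t\mapsto(m_1,m_2)$ with $0\le m_1,m_2<M^{5D}$. The *slot* of $t$ is
$$c(t)=(M^4+4m_1,\;M^4+4m_2,\;2,\dots,2).$$
The *patch* of $t$ is $c(t)+\{-1,0,1\}^D$, and its *shell* is the patch without $c(t)$. The patches are pairwise disjoint and lie in $\prod_i[1,N_i-2]$. By (L1), they contain no active cell.

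The tile set $\tau_\theta$ is obtained from the basic tiles by making two changes for every mobile tile $t$.

1. Delete the tile with address $c(t)$.
2. In each of the $2D$ tiles with address adjacent to $c(t)$, change the colour facing $c(t)$ so that it matches $t$ placed at $c(t)$.

Every tile of $\tau_\theta$ still has a well-defined address, indicated by at least $2D-1\ge3$ of its colours.

### 3.5 Choice of the machine

Given $E$, $\theta$, a $2D$-tuple $t$ of $n^2$-bit strings and a letter $\alpha$, one can decide in polynomial time whether $t\in\tau_\theta$ and $t$ accepts $\alpha$.

Indeed, read the address of $t$ and compute the sources by the CRT. There are polynomially many wires, each made of at most $D$ segments, so we can list those that cross each face. Then check the two rules. If the address is equal or adjacent to a point $(M^4+4m_1,M^4+4m_2,2,\dots,2)$, decode $(m_1,m_2)$ and test in the same way whether it codes a mobile tile. If it does, apply §3.4. This procedure reads the transition table of $E$ but never runs $E$.

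We clock the procedure by a polynomial, so it also halts when $n$ is too small for the definitions to apply. By Kleene's recursion theorem, there is a machine $E$ that writes down its own description and then uses this procedure, so that for all large $n$:

> **(E)** On input $(\theta,t,w)$, with $w$ a pattern on a cube $[0,\ell)^d$, the machine $E$ accepts if and only if $t\in\tau_\theta$, the tile $t$ accepts $w(0)$, and $w$ is $n$-admissible.

The usual proof of the recursion theorem and the passage to one tape add only polynomial overhead. So $E$ runs in polynomial time, and we may assume it never moves left of its first cell.

Fix this $E$. An input $(\theta^+,t,w)$ with $w\in A^B$ has length polynomial in $n$. For large $n$, the computation on it therefore fits in the zone, whose side is $2^n$. Fix $n_0$ so that all the requirements of this section hold for $n\ge n_0$.

## 4. One level of the hierarchy

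**Lemma 7.** For every $\tau_\theta$-tiling $y$ of $\mathbb Z^D$ there is a unique coset $\Gamma$ of $N\mathbb Z^D$ with the following property. For $g\in\Gamma$ and $a\in Q$, the tile $y(g+a)$ equals $t$ if $a=c(t)$, and has address $a$ if $a$ is not a slot.

*Proof.* A face between two cells of a shell is not a face of an active cell. So its colour occurs only on the two tiles with those addresses. Since $D\ge2$, a shell is connected through faces. Hence each occurrence in $y$ of a tile from the shell of $t$ belongs to a complete copy of that shell. The centre of this copy has all the colours of $t$, so it is $t$.

Two such copies of patches are equal or disjoint, because a shell tile determines its copy and a centre is not a shell tile. Replace each copy by the basic tiles of that patch. Only the faces of the centres change, so we obtain a tiling by basic tiles.

In a tiling by basic tiles, the address at $u$ is $u-g \bmod N$ for a fixed $g$. The replacement changed addresses only at centres, and no tile of $\tau_\theta$ has a slot as its address. So the positions with new address $c(t)$ are exactly the centres of the copies of the patch of $t$. This proves existence.

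The coset is unique because it is the set of positions whose tile has address $0$. ∎

Call $(t,w)\in\tau_{\theta^+}\times A^B$ *legal* if $w$ is $n^+$-admissible and $t$ accepts $w(0)$. For a legal pair, define the *macro-tile* $\Phi(t,w):Q\to\tau_\theta$ as follows.

* Wire $(i,\pm,b)$ carries bit $b$ of the colour of $t$ in direction $\pm e_i$.
* Letter wire $b$ carries $w(j_b)$.
* The zone carries the computation of $E$ on $(\theta^+,t,w)$.
* Each slot holds its mobile tile, and every other inactive cell holds the unique tile with its address.

**Lemma 8.**

* **(a)** Each $\Phi(t,w)$ is correctly tiled. It accepts $\zeta\in A^Q$ if and only if $\zeta(S_b)=w(j_b)$ for all $b$. Two adjacent macro-tiles $\Phi(t,w)$ and $\Phi(t',w')$ match if and only if $t$ and $t'$ match.
* **(b)** In a $\tau_\theta$-tiling, each block $g+Q$ with $g\in\Gamma$ carries $\Phi(t,w)$ for a unique legal pair.
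* **(c)** For each $t\in\tau_\theta$ there is $a(t)\in Q$ with the following property. If a macro-tile accepts $\zeta$ and $t$ accepts $\zeta(a(t))$, then the macro-tile has $t$ at $a(t)$.
* **(d)** In a $\tau_\theta$-tiling, let $U=u+\{0,1\}^D$ meet a block $g+Q$ with $g\in\Gamma$. Then the tiles on $U$ are determined by $u-g$ and the macro-tile on this one block.

*Proof.* (a) The computation accepts by (E), so all rules hold. Only source tiles restrict letters, and no slot holds a source tile. The only payloads on the outer faces of $Q$ are the bits of the colours of $t$.

(b) By Lemma 7, all tiles outside the slots have their proper addresses. So each wire carries a constant symbol. These symbols spell a tuple $t$ and a pattern $w$. Row by row, the diagram rule forces the zone to carry the computation on $(\theta^+,t,w)$, and forces it to accept. By (E), the pair is legal. Lemma 7 determines all the inactive cells.

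(c) If $t$ is mobile, take $a(t)=c(t)$. Otherwise let $a(t)$ be the address of $t$. This address is not a slot. Either it has only one tile, or it is a source and has only one tile accepting a given letter.

(d) We may assume that $U$ is not contained in one block. Then $U$ straddles a wall between blocks in some direction $i$, and all its cells have $i$-th address coordinate $0$ or $N_i-1$. The tiles on its inactive cells are determined by their addresses.

By (L3), an active cell of $U$ is the last cell of a wire $(i,\pm,b)$. Its other coordinates lie in $[1,s]$, so in this case $U$ meets only two blocks. The cell facing it across the wall is the last cell of $(i,\mp,b)$. Both tiles are determined by their shared bit, which can be read in either block. ∎

## 5. Proof of Theorem 1 and Corollary 2

Put $\theta_0=(n_0,\mathbf 1)$ and $\theta_{k+1}=\theta_k^+$. From now on a subscript $k$ denotes the level. We write $\theta_k=(n_k,L_k)$ with $L_k=(L_{k,i})_i$, and $\tau_k,Q_k,B_k,\Phi_k$ for the associated objects.

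Let $\widetilde Y$ be the set of pairs $y=(x\circ q,\,y_0)$, where $x\in A^{\mathbb Z^d}$ and $y_0$ is a $\tau_0$-tiling that accepts $x\circ q$. The configurations $x\circ q$ are exactly those fixed by $\sigma^{\mathbf 1}$, so $\widetilde Y$ is an SFT. Set $\pi(y)=x$.

The SFT of the theorem is $Y=\{y\circ\rho:y\in\widetilde Y\}$. Its first layer at $u$ is $x(u_1,\dots,u_d)$, and $\sigma^u$ on $Y$ corresponds to $\sigma^{\rho(u)}$ on $\widetilde Y$. We work in $\widetilde Y$, where $V=\sigma^{\mathbf 1}$.

The CRT gives the following fact.

> **(T)** For every coset $\Gamma$ of $L_k\mathbb Z^D$ and every $u\in\mathbb Z^D$, the integers $h$ with $u+h\mathbf 1\in\Gamma$ form one residue class modulo $|L_k|$. In particular, $q(\Gamma)=\mathbb Z^d$.

### Step 1. The hierarchy

Let $y\in\widetilde Y$. We define cosets $\Gamma_k=\Gamma_k(y)$ of $L_k\mathbb Z^D$ and tilings $y_k:\Gamma_k\to\tau_k$ such that $y_k(g)$ accepts $x(q(g))$. Here $g$ and $g+L_{k,i}e_i$ count as adjacent. We start with $\Gamma_0=\mathbb Z^D$.

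Lemmas 7 and 8(b), applied to $y_k$, give $\Gamma_{k+1}\subset\Gamma_k$ and legal pairs $(y_{k+1}(g),w_{k,g})$ with
$$y_k(g+L_ka)=\Phi_k\big(y_{k+1}(g),w_{k,g}\big)(a)\qquad(g\in\Gamma_{k+1},\ a\in Q_k).\tag{3}$$
By Lemma 8(a), $y_{k+1}$ is a tiling. By Lemma 8(a) and (2),
$$w_{k,g}(j)=x(q(g)+j)\qquad(j\in B_k).\tag{4}$$
Legality says that $y_{k+1}(g)$ accepts $w_{k,g}(0)=x(q(g))$, so the induction continues.

For $g\in\Gamma_k$, call $R=g+\prod_i[0,L_{k,i})$ a *$k$-block*. The sources of a macro-tile lie inside it, so (3) and (4) give the following by induction on $k$.

> **(D)** The restriction of $y$ to the $k$-block $R$ at $g$ is determined by $g$, the tile $y_k(g)$, and the restriction of $x$ to $q(R)$.

### Step 2. The image of $\pi$ is $X$

Let $x=\pi(y)$. By (4) and (T), the restriction of $x$ to every translate of $B_k$ is $n_{k+1}$-admissible. Both $n_k$ and the side of $B_k$ tend to infinity, so $x\in X$.

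Conversely, let $x\in X$ and $K\ge1$. Choose any $g\in\mathbb Z^D$, and let $y_K(g)$ be a tile of $\tau_K$ that accepts all letters. Use (3) and (4) to define $y_{K-1},\dots,y_0$ inside the $K$-block at $g$. All patterns of $x$ are admissible. So, by Lemma 8(a) and downward induction, each level is defined, is correctly tiled and accepts the required letters. Choose these blocks so that they exhaust $\mathbb Z^D$ as $K\to\infty$. Compactness gives a point of $\widetilde Y$ over $x$.

### Step 3. Part (c)

Let $F=[-(D+1)m,(D+1)m]^D$. It contains $\rho([-m,m]^D)$ and has side $m'=2(D+1)m+1$. Let $k\ge2$ be least such that $\min_iL_{k,i}\ge m'$, and put $P=|L_{k+2}|$.

If $k=2$, then $P$ is a constant. If $k>2$, then $m'>\min_iL_{k-1,i}\ge2^{n_{k-2}}$, so
$$P\le2^{n_{k+2}}\le(m')^\kappa,\qquad\kappa=(7D^2)^4.$$
Thus $P\le Cm^\kappa$ for a suitable $C$.

Suppose $x=\pi(y)$ and $x'=\pi(y')$ agree on $[-P,P]^d$. Cover $F$ by a $2\times\dots\times2$ array $U$ of $k$-blocks of $y$. Choose a $(k+1)$-block of $y$ containing one of them, with corner $g$, and let $t=y_{k+1}(g)$. All these blocks lie within sup-distance $3|L_{k+1}|$ of the origin. Since $6|L_{k+1}|\le P$, the configurations $x$ and $x'$ agree on their images under $q$.

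Let $a(t)\in Q_{k+1}$ be given by Lemma 8(c). Consider $y''=\sigma^{h\mathbf 1}y'$. It satisfies $\pi(y'')=x'$ and $\Gamma_{k+2}(y'')=\Gamma_{k+2}(y')-h\mathbf 1$. By (T), for all $h$ in one residue class modulo $P$ we have
$$g-L_{k+1}\,a(t)\in\Gamma_{k+2}(y'').$$

Fix such an $h$. Then $g\in\Gamma_{k+1}(y'')$, and $g$ occupies position $a(t)$ in its macro-tile. The tile $t$ accepts $x(q(g))=x'(q(g))$. Lemma 8(c) therefore gives $y''_{k+1}(g)=t$.

By (3) and (4), the tilings $y_k$ and $y''_k$ have the same macro-tile at $g$. By Lemma 8(d), they agree on $U$. By (D), $y$ and $y''$ agree on $F$. This proves the recurrence statement in (c).

Every $x'\in X$ has a preimage. So the image under $\pi$ of the cylinder of $y$ on $F$ contains all $x'\in X$ that agree with $x$ on $[-P,P]^d$. Hence $\pi$ is open.

### Step 4. Part (b)

Define $\omega(y)\in G$ by
$$\Gamma_k(y)=\{g\in\mathbb Z^D: g+\omega(y)\equiv0\bmod L_k\}\qquad\text{for all }k.$$
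Each $\Gamma_k(y)$ can be read from a finite part of $y$, so $\omega$ is continuous. On $\widetilde Y$ it satisfies $\omega(\sigma^uy)=\omega(y)+u$. The image under $\omega$ of a fibre is nonempty, closed and invariant under translation by $\mathbf 1$, so it is $G$. Thus $(\pi,\omega)$ is onto.

For $u\in\mathbb Z^D$ and $\gamma\in G$, expand $u+\gamma=\sum_kL_ka_k$ with $a_k\in Q_k$. If $\omega(y)=\gamma$, then $a_k$ is the position of the $k$-block containing $u$ within its $(k+1)$-block. If $a_k$ is inactive, all macro-tiles have the same tile at $a_k$. In that case (D) shows that $y(u)$ is determined by $\pi(y)$ and $\gamma$.

Let $O_u$ be the open set of those $\gamma$ for which some $a_k$ is inactive. Under Haar measure, $a_k$ is uniform on $Q_k$. By (L1), the proportion of active cells in $Q_k$ tends to $0$. So $O_u$ has full measure, and $G_0=\bigcap_uO_u$ has the properties required in (b).

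### Step 5. Part (a)

Part (c), applied with $\pi(y)=\pi(y')$, shows that every $V$-orbit in a fibre is dense in that fibre. Part (b) and Lemma 6 show that each fibre is uniquely ergodic. This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* Items 1–3 follow from Lemma 5. For item 4, apply (c) to translates of a single point $y$. A pattern of radius $m$ in $y$ reappears, with vertical period $P$, over every occurrence in $\pi(y)$ of the corresponding pattern of radius $P$. So it occurs in every cube of side $\varphi(2P+1)+P+2m+1$, where $\varphi$ is a quasiperiodicity function of $X$. ∎

## 6. Proof of Theorem 3

We destroy the eigenvalues of the odometer by doubling some horizontal layers. This adapts Kakutani's weakly mixing tower over the dyadic odometer [8].

### The period-doubling shift

For $0\ne\xi\in\mathbb Z_2$, let $\operatorname{val}(\xi)$ be its 2-adic valuation, and put
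$$f(\xi)=1+(\operatorname{val}(\xi)\bmod2).$$
Let $T$ be the set of $z\in\{1,2\}^{\mathbb Z}$ for which some $\xi\in\mathbb Z_2$ satisfies $z(n)=f(\xi+n)$ whenever $\xi+n\neq0$. It is the projection of an effectively closed subset of $\mathbb Z_2\times\{1,2\}^{\mathbb Z}$, so it is an effective subshift.

The sequence $z$ determines $\xi$. Indeed, if $\operatorname{val}(\xi'-\xi)=j$, choose $n$ with $\operatorname{val}(\xi+n)=j+1$. Then $\operatorname{val}(\xi'+n)=j$, so $f(\xi+n)\ne f(\xi'+n)$.

The map $z\mapsto\xi$ has a closed graph, so it is continuous. It is one-to-one over $\mathbb Z_2\setminus\mathbb Z$. The preimage of this set is dense in $T$, because $f$ takes both values at non-integers arbitrarily close to $0$.

### An auxiliary SFT

Apply Theorem 1, with $D$ new odd primes, to the $\mathbb Z^d$-subshift $\{u\mapsto z(u_1):z\in T\}$. Then exchange coordinates $1$ and $D$. We obtain a $\mathbb Z^D$-SFT $W$, a group $G'$ with a subset $G_0'$, and an open map $W\to T$, $w\mapsto z$.

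The function $\hat f(w)=z(0)$ depends only on the symbol of $w$ at the origin and is invariant under $\sigma^{e_1},\dots,\sigma^{e_d}$. The map $V$ acts on $T$ as the shift, and on $G'$ as translation by $\mathbf 1+e_1$.

The induced map $W\to\mathbb Z_2\times G'$ is one-to-one over $(\mathbb Z_2\setminus\mathbb Z)\times G'_0$. The preimage of this set is dense, for two reasons. By openness, the fibres of $W\to T$ with $\xi\notin\mathbb Z$ have dense union. Each such fibre is minimal under $\sigma^{e_1}$, so the points over $G'_0$ are dense in it.

Let $Y$ be the SFT of Theorem 1 for $X$. In the same way, the points over $G_0$ are dense in each $Y_x$.

Put $H=G\times\mathbb Z_2\times G'$ and $\eta=(\mathbf 1,1,\mathbf 1+e_1)$. All the primes are distinct and all coordinates of $\eta$ are units, so rotation by $\eta$ is minimal. By Lemma 6, every $(Y_x\times W,V)$ is strictly ergodic and measure-isomorphic to this rotation.

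### Doubling layers

Recode $Y\times W$ as a nearest-neighbour SFT. Attach to each symbol $\alpha$ a mark $i$ with $0\le i<\hat f(\alpha)$, and define $Y'$ by three rules.

* Horizontal neighbours obey the old rules and have equal marks.
* Above $(\alpha,0)$ with $\hat f(\alpha)=2$ lies $(\alpha,1)$.
* Above any other $(\alpha,i)$ lies some $(\beta,0)$, with $\beta$ allowed above $\alpha$.

The points of this SFT are those of $Y\times W$ with each layer having $\hat f=2$ written twice. So $Y'$ simulates $X$. Its fibre $(Y'_x,V)$ is the tower over $(Y_x\times W,V)$ with continuous height function $\hat f$. A tower over a strictly ergodic system is strictly ergodic, so Lemma 5 applies.

### The fibres are weakly mixing

Let $\lambda$ be an eigenvalue of the tower. By ergodicity, it has an eigenfunction of modulus $1$. Restricting this function to the base gives a measurable $\phi$ on $H$ with $|\phi|=1$ and
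$$\phi(h+\eta)=\lambda^{f(\xi)}\phi(h)\quad\text{a.e.},$$
where $\xi$ is the 2-adic coordinate of $h$. Put $f_R(\xi)=\sum_{0\le n<R}f(\xi+n)$. Along the sequence $R=m!$ we have $R\eta\to0$. Translation is continuous in $L^1(H)$, so along this sequence
$$\int|\lambda^{f_R(\xi)}-1|\,d\xi\to0.\tag{5}$$

Choose $j$ with $2^{j-1}<R\le2^j$. On $R$ of the $2^j$ residue classes of $\xi$ modulo $2^j$, exactly one of $\xi,\dots,\xi+R-1$ is divisible by $2^j$. On such a class, the corresponding term of $f_R$ takes its two values with conditional probabilities $1/3$ and $2/3$. All the other terms are constant on the class.

Since $|\lambda^c-1|+|\lambda^{c+1}-1|\ge|\lambda-1|$ for every integer $c$, the integral in (5) is at least $|\lambda-1|/6$. Hence $\lambda=1$, and the ergodic fibre is weakly mixing.

### Consequences

Let $\nu$ be an invariant measure on $Y'$. An eigenfunction of the $\mathbb Z^D$-action is in particular an eigenfunction of $V$. By (1) and weak mixing of the fibres, it is almost everywhere a function of $\pi(y)$. So $\nu$ is weakly mixing if $\pi_*\nu$ is.

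Every power $V^k$ with $k\ge1$ is minimal on each fibre, since otherwise the fibre would have a nontrivial finite cyclic factor. A closed $k\mathbb Z^D$-invariant set is therefore the preimage of a closed $k\mathbb Z^d$-invariant subset of $X$. So $Y'$ is totally minimal if $X$ is.

Both converses hold because these properties pass to factors. ∎

## 7. Proof of Theorem 4

We write the coordinates of $x=(x_k)_{k\ge0}\in X$ on layers arranged in a Toeplitz pattern, as in [7]. As in [6], we add dummy layers that imitate whatever can happen on the exceptional layer.

Let $C_0,C_1,\dots$ be a computable list of the clopen subsets of $G$ in which each set appears infinitely often. Let $K$ be the set of tuples
$$(x,\xi,\gamma,z,z')\in X\times\mathbb Z_2\times G\times\{1,2\}^{\mathbb Z^D}\times\{0,1\}^{\mathbb Z^D}$$
such that $z(u,n)$ does not depend on $u\in\mathbb Z^d$ and, whenever $\xi+n\ne0$,
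$$z(u,n)=f(\xi+n),\qquad
z'(u,n)=\begin{cases}x_k(u)&\text{if }\operatorname{val}(\xi+n)=3k,\\ 1_{C_k}(\gamma+\rho(u,n))&\text{if }\operatorname{val}(\xi+n)\in\{3k+1,3k+2\}.\end{cases}$$

The element $(u,n)\in\mathbb Z^D$ acts on $K$ as follows. It shifts $x$ by $u$, adds $n$ to $\xi$, adds $\rho(u,n)$ to $\gamma$, and shifts $z$ and $z'$ by $(u,n)$.

The set $K$ is effectively closed. By compactness, its projection $X'$ to the coordinates $(z,z')$ is an effective $\mathbb Z^D$-subshift. The pair $(z,z')$ determines $\xi$, as in §6, and then every $x_k$. This defines a surjection $\pi':X'\to X$ with closed graph, which is therefore continuous. It commutes with $\mathbb Z^d$ and is $V$-invariant. Its fibre $X'_x$ is a factor of the set $K_x$ of tuples with first entry $x$.

The map $K_x\to\mathbb Z_2\times G$ is a factor map onto the minimal rotation by $(1,\mathbf 1)$, and it is one-to-one over $\{\xi\notin\mathbb Z\}$. We claim that the points with $\xi\notin\mathbb Z$ are dense in $K_x$.

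Take a point with $\xi+n=0$ for some integer $n$, and a finite set $F\subset\mathbb Z^d$. The elements $\gamma+\rho(u,n)$ with $u\in F$ are distinct. So there are arbitrarily large $k$ such that
$$1_{C_k}(\gamma+\rho(u,n))=z'(u,n)\qquad\text{for all }u\in F.$$
Choose $j\in\{3k+1,3k+2\}$ with $1+(j\bmod2)=z(0,n)$, and choose $\xi'\notin\mathbb Z$ with $\operatorname{val}(\xi'-\xi)=j$. The point of $K_x$ over $(\xi',\gamma)$ agrees with the given point on $F\times\{n\}$, and on every layer $n'$ with $0<|n'-n|<2^j$. This proves the claim.

By Lemma 6, $K_x$ is strictly ergodic under $V$, and so is its factor $X'_x$.

Now apply Theorem 1 to $X'$. We obtain a $\mathbb Z^{d+2}$-SFT $Y$ and a map $\pi:Y\to X'$. The fibre of $\pi'\circ\pi$ over $x$ is $\pi^{-1}(X'_x)$. Lemma 5, applied to $\pi^{-1}(X'_x)\to X'_x$ and the last two shifts, shows that this fibre is strictly ergodic under $\mathbb Z^2$. A second application of Lemma 5, to $\pi'\circ\pi$, gives items 1–3. ∎
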